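# Sharp adaptive online estimation and forecasting for time-varying GARCH processes

Claude

*Autonomous unpublished manuscript*

We determine the exact asymptotic minimax risk of estimating online the coefficients of a time-varying GARCH$(p,q)$ process, and of forecasting its volatility, over Sobolev balls of every order $\beta>1/2$. One recursive algorithm attains both bounds. It runs exponential smoothers with different step sizes in parallel and learns how to combine them. It does not use the smoothness, the radius, the sample size or the innovation density, and its average cost per observation is bounded. No moment condition is imposed on the process. The risk for the coefficients equals Pinsker's off-line bound with the sample size divided by $2(\beta+1)$.

## 1. Introduction

A time-varying GARCH (tvGARCH) process of order $(p,q)$ is defined by

$$X_t=\sigma_tZ_t,\qquad \sigma_t^2=a_0\Big(\frac tN\Big)+\sum_{i=1}^pa_i\Big(\frac tN\Big)X_{t-i}^2+\sum_{j=1}^qb_j\Big(\frac tN\Big)\sigma_{t-j}^2,\qquad 1\le t\le N,\tag{1}$$

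where the $Z_t$ are independent and identically distributed, $p\ge1$ and $q\ge0$. We take zero initial values and suppress the dependence on $N$. The problem is to follow the curve $\theta=(a_0,\dots,a_p,b_1,\dots,b_q)^\top$, and to predict $\sigma_t^2$, as the observations arrive.

For $q=0$, Dahlhaus and Subba Rao [4] analysed a normalized least squares recursion with a fixed step size, building on Moulines *et al.* [16]. It has the optimal rate for Hölder curves of order $\beta\le1$, and a linear combination of two recursions extends this to $\beta\le2$. The step size depends on the unknown smoothness, and the process must have more than eight moments. They left the adaptive choice of step size open, observed that their construction stops at order two, and suggested volatility prediction as an application.

Rate-optimal recursions for regression with known smoothness are studied by Goldentayer and Liptser [11]. Rate-adaptive online forecasts of time-varying autoregressions are due to Giraud *et al.* [10] and Roueff and Sanchez-Perez [20]. More recently, Gorgi and Luati [14] consider local stochastic gradient recursions, and Wang *et al.* [22] aggregate over memory lengths. For off-line methods see Richter and Dahlhaus [19] and Karmakar *et al.* [15]. To our knowledge, the smallest risk attainable online in model (1) has not been determined, and no adaptive rate-optimal recursion has been available for it.

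In this paper we show that both the estimation and the forecasting problem have minimax risk

$$\{1+o(1)\}\,C_\beta L^{2/(2\beta+1)}\Big(\frac VN\Big)^{2\beta/(2\beta+1)},\qquad C_\beta=(2\beta+1)^{1/(2\beta+1)}\Big(\frac{2\beta}\pi\Big)^{2\beta/(2\beta+1)},\tag{2}$$

over a Sobolev ball of order $\beta$ and radius $L$. In each problem $V$ is an explicit functional of the Fisher information. The lower bound applies to all online procedures, including those that know $\beta$, $L$, $N$ and the law of $Z_t$. The upper bound is attained by a recursion that knows none of them.

In Gaussian models there is a classical background to (2). The off-line bound is due to Pinsker [18]. Golubev and Pinsker [13] solved minimax filtering problems for the responses of a known linear system. No and Weissman [17] used the identity of Duncan [6] to express minimax causal risk as a capacity. The water-filling prior below belongs to this theory, and the filter rests on the sensitivity integral of Bode [2]. We claim no novelty for these ingredients. Our contribution is the sharp bound for model (1) and its attainment by a fully adaptive recursion. The algorithm develops the idea of combining parallel recursions from [4, 16], with weights learned by the forecaster of Vovk [21] and Azoury and Warmuth [1].

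Section 2 contains the algorithm and the results, and Section 3 discusses their practical meaning. The upper bound is proved in Section 4 and the lower bound in Section 5. The Appendix treats the probabilistic approximations and the pilot estimator.

## 2. The algorithm and its risk

Let $d=p+q+1$. For a parameter $\vartheta\in\mathbb R^d$ write $a(z)=\sum_{i=1}^pa_iz^i$ and $b(z)=\sum_{j=1}^qb_jz^j$.

**Assumption 2.1.**

(i) *$\mathbb EZ_0^2=1$ and $\mathbb EZ_0^4<\infty$. The density $f$ of $Z_0$ is locally absolutely continuous on $\mathbb R\setminus\{0\}$, and $\mathcal I=\frac14\int(1+zf'/f)^2f\,dz<\infty$.*

(ii) *$\Theta\subset(0,\infty)^d$ is a known compact convex set on which $b(1)<1$. The curve $\theta(\cdot)$ takes values in a compact subset $K$ of the interior of $\Theta$.*

(iii) *For each parameter in $K$, the GARCH model with these constant coefficients has a negative top Lyapunov exponent, and $a(z)$ and $1-b(z)$ have no common zero.*

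The Lyapunov condition is the usual condition for strict stationarity. It allows integrated GARCH models and infinite variance.

Put $c_0(\vartheta)=a_0/\{1-b(1)\}$ and $\sum_{i\ge1}c_i(\vartheta)z^i=a(z)/\{1-b(z)\}$. For $\theta\in K$ let $X_t(\theta)$ be the stationary solution, and define

$$h_t(\vartheta;\theta)=c_0(\vartheta)+\sum_{i\ge1}c_i(\vartheta)X_{t-i}(\theta)^2,\qquad J(\theta)=\mathbb E\big[\nabla_\vartheta\log h_0\,\nabla_\vartheta\log h_0^\top\big]_{\vartheta=\theta}.$$

We use two facts from Francq and Zakoïan ([7], proofs of Theorems 2.1 and 2.2). The matrix $J(\theta)$ is positive definite, and $h_0(\vartheta;\theta)=h_0(\theta;\theta)$ almost surely only if $\vartheta=\theta$. Continuity of $J$ is shown in Section A.1.

For $F\in H^\beta(\mathbb R)$ let $|F|_\beta^2=(2\pi)^{-1}\int|\xi|^{2\beta}|\hat F(\xi)|^2d\xi$. For a function on $[0,1]$ take the infimum over its extensions. When $\beta$ is an integer this gives the $L^2[0,1]$ norm of the $\beta$th derivative. For $\theta_0\in H^\beta[0,1]$ let

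$$\mathcal W(\theta_0,\beta,L)=\{\theta:[0,1]\to K:\ |\theta-\theta_0|_\beta\le L\}.$$

The choice $\theta_0=0$ gives the ordinary Sobolev ball. Other centres give local classes, as in Golubev [12].

We now define the algorithm. Time is divided into *epochs* $n=1,2,\dots$, and epoch $n$ consists of $B=2^n$ *blocks* of $B$ observations. Its blocks are grouped into *runs* of $\lceil B/n\rceil$ consecutive blocks, the last run possibly being shorter. Put $m=n^2$.

A *segment* is a set of consecutive times within a block. On a segment let $h_t(\vartheta)=c_0(\vartheta)+\sum c_i(\vartheta)X_{t-i}^2$, where $t-i$ ranges over the earlier times of the segment, and let $g_t(\vartheta)=\nabla\log h_t(\vartheta)$. Both are computed by the GARCH recursion. Write $\langle\cdot\rangle$ for the average over the segment with its first $2m$ times omitted. Define

$$\hat J(\vartheta)=\langle g_tg_t^\top\rangle,\qquad U(\phi,\vartheta)=\hat J(\vartheta)^{-1}\big\langle g_t\,\phi(X_t/\sqrt{h_t})\big\rangle,$$

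with $U=0$ if the average is empty or $\lambda_{\min}(\hat J)<1/n$. Since $U$ is a least squares coefficient, $|U|\le\sqrt n\sup|\phi|$.

We use the truncated squares $\phi_R(z)=z^2/(1+z^2/R)$ and the functions

$$\psi_{k,\pm}(z)=\mathcal B(n\log z^2-k)\,\mathbf 1\{\pm z>0\},\qquad |k|\le n^2,$$

where $\mathcal B$ is the cardinal cubic B-spline. Let $P$ be the projection that sets the coordinates $b_j$ to zero. The following steps are performed for the blocks $l=0,1,\dots$ of each run.

1. *Pilot.* The first $n+1$ segments of length $\lfloor B/n^2\rfloor$ give a preliminary estimate $\vartheta_l\in\Theta$, by a grid search followed by $n$ scoring steps (Section A.2). The pilot of the block preceding the run is denoted by $\vartheta_{-1}$.

2. *Scoring.* On the rest of the block compute $Y_l=\vartheta_l-P\vartheta_l+U(\phi_B,\vartheta_l)$. Also compute the vector $W_l$ that lists $\vartheta_l$ and all the $U(\psi_{k,\pm},\vartheta_l)$.

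3. *Smoothing.* For $\lambda_k=e^{-k/n}$, $1\le k\le n^3$, set
$$E_{0,k}=0,\qquad E_{l+1,k}=(1-\lambda_k)E_{l,k}+\lambda_kW_l.$$
Let $x_l$ list $\vartheta_{l-1}$, all the $E_{l,k}$ and all the numbers $(1-\lambda_k)^l$.

4. *Combination.* Set
$$G_l=B^{-1}\mathrm{Id}+\sum_{i\le l}x_ix_i^\top,\qquad \tilde\theta_l=\vartheta_{l-1}+\sum_{i<l}(Y_i-\vartheta_{i-1})\,x_i^\top G_l^{-1}x_l.\tag{3}$$

The vector $\tilde\theta_l$ is available before block $l$ begins. Throughout that block we put $\hat\theta_t=\tilde\theta_l$ if $\tilde\theta_l\in\Theta$ and $|\tilde\theta_l-\vartheta_{l-1}|\le n^{-7}$, and $\hat\theta_t=\vartheta_{l-1}$ otherwise. In the finitely many epochs where the segments are too short, we use a fixed point of $\Theta$. The volatility forecast $\hat h_t$ is obtained from the recursion in (1), with the observed $X_t$ and the coefficients $\hat\theta_t$.

The two risks are

$$\mathcal R_{0,N}(\theta)=\frac1N\sum_{t=1}^N\mathbb E|\hat\theta_t-\theta(t/N)|^2,\qquad \mathcal R_{1,N}(\theta)=\frac1N\sum_{t=1}^N\mathbb E(\log\hat h_t-\log\sigma_t^2)^2 .$$

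For $\gamma\in\{0,1\}$ let $\mathcal R^*_{\gamma,N}(\theta)=C_\beta L^{2/(2\beta+1)}\{V_\gamma(\theta)/N\}^{2\beta/(2\beta+1)}$, where

$$V_0(\theta)=\frac1{\mathcal I}\int_0^1\operatorname{tr}J(\theta(u))^{-1}du,\qquad V_1(\theta)=\frac1{\mathcal I}\int_0^1\operatorname{tr}J(\theta(u))^{1/(2\beta)}du .$$

**Theorem 2.1.** *Under Assumption 2.1, for every $\beta>1/2$, $L>0$, $\theta_0\in H^\beta[0,1]$ and $\gamma\in\{0,1\}$, the algorithm satisfies*

$$\limsup_{N\to\infty}\ \sup_{\theta\in\mathcal W(\theta_0,\beta,L)}\frac{\mathcal R_{\gamma,N}(\theta)}{\mathcal R^*_{\gamma,N}(\theta)}\le1 .$$

The proof is given in Section 4.4. The next theorem, proved in Section 5, shows that no procedure does better, even locally.

**Theorem 2.2.** *Let Assumption 2.1 hold, let $\beta>1/2$ and $L>0$, and let $\theta_0\in H^\beta[0,1]$ take values in the interior of $K$. For every $\eta>0$ and $\gamma\in\{0,1\}$,*

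$$\liminf_{N\to\infty}\ \inf\ \sup_{\theta\in\mathcal W(\theta_0,\beta,L),\ \|\theta-\theta_0\|_\infty\le\eta}\frac{\mathcal R_{\gamma,N}(\theta)}{\mathcal R^*_{\gamma,N}(\theta_0)}\ge1 .$$

*The infimum is over all estimators $\hat\theta_t(X_1,\dots,X_t)$ if $\gamma=0$, and over all forecasts $\hat h_t(X_1,\dots,X_{t-1})>0$ if $\gamma=1$. They may depend on $N$, $\beta$, $L$, $\theta_0$ and $f$.*

Constant curves have seminorm zero, so the two theorems give the following.

**Corollary 2.1.** *If $K$ is the closure of its interior, the minimax risk over $\mathcal W(0,\beta,L)$ is given by (2). Here $V=\mathcal I^{-1}\max_K\operatorname{tr}J^{-1}$ for estimation and $V=\mathcal I^{-1}\max_K\operatorname{tr}J^{1/(2\beta)}$ for forecasting. The algorithm attains both.*

**Remark 2.1** *The price of working online.* Pinsker's bound for white noise of variance $V/N$ is (2) with $2\beta/\pi$ replaced by $\beta/\{\pi(\beta+1)\}$. Thus (2) is his bound for the sample size $N/(2\beta+2)$. The factor is four for $\beta=1$ and six for $\beta=2$.

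**Remark 2.2** *Unknown innovations.* In stationary GARCH models, not knowing $f$ reduces the information about scale (Drost and Klaassen [5]). Here there is no loss. The relevant features of $f$ do not change with time, so they are learned faster than the curve.

## 3. Practical implications

The algorithm does not involve $N$, so it applies directly to a non-rescaled series of unknown length. Rescaling enters only in the description of its risk.

Each observation requires an update of $h_t$, $g_t$, $\hat J$ and a bounded number of sums, because at most four splines are non-zero at any point. The grid search and Steps 3 and 4 cost a fixed power of $n$ per block of $2^n$ observations. Processing $t$ observations therefore takes $O(t)$ operations, and the number of stored values is bounded by a power of $\log t$.

The powers of $n$, particularly in the grid search, were chosen to keep the proofs short. They are too large for realistic samples, and we make no finite-sample claim. Any pilot computed from the same data and satisfying Proposition 4.1 may be substituted. Our results concern time-averaged risk and known orders $p,q$. They do not cover $\beta\le1/2$ or coefficients equal to zero.

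## 4. Proofs

### 4.1. Some preliminary results

Fix a small $\varepsilon>0$. Positive constants $C,c$ and $\rho<1$ may change from line to line and may depend on $\varepsilon$. The constants in terms written $O(\varepsilon)$ do not depend on $\varepsilon$. All bounds are uniform over $\mathcal W(\theta_0,\beta,L)$ and hold for large $n$ and $N$. An event is called *negligible* if its probability is $O(B^{-k})$ for every $k$.

Put $\beta_1=\min(\beta,1)$, $\bar\beta=\lfloor\beta\rfloor+1$ and $\Delta=B/N$. Extend $\theta$ to $F=F_0+F_1\in H^\beta(\mathbb R)$, where $F_0$ is a fixed extension of $\theta_0$ and $|F_1|_\beta\le L+\varepsilon$. For the analysis, the last block is completed by generating data with the parameter $\theta(1)$.

Let $\theta_l$ be the true parameter at the first time of block $l$. Let $\omega_l$ be $1/B$ plus the oscillation of $F$ over the rescaled interval of length $2\Delta$ that ends with this block.

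**Lemma 4.1.** *We have $|F(u)|\le C(1+|u|)^{\bar\beta}$, and the curves are equicontinuous. Summing over the blocks of an epoch that begin before time $N$,*

$$\omega_l\le CB^{-c},\qquad B\sum_l\omega_l^2\le CN^{1-\beta_1}.\tag{4}$$

**Proof.** Split $F$ into the parts with frequencies $|\xi|\le1$ and $|\xi|>1$. The second part is bounded in $H^\beta$, hence uniformly bounded. The first is therefore bounded on $[0,1]$, and by the Cauchy–Schwarz inequality its $\bar\beta$th derivative is bounded on $\mathbb R$. Taylor's formula gives the growth bound and bounds the first derivative of this part on $[-1,2]$.

Thus $F$ is bounded in $H^{\beta_1}[-1,2]$. On any interval $I$, Morrey's inequality bounds the squared oscillation by $C|I|^{2\beta_1-1}$ times the squared Sobolev–Slobodeckij seminorm on $I$. The squared oscillations therefore sum to at most $C\Delta^{2\beta_1-1}$. Now use $B^2\le4N$. □

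For a $\Theta$-valued sequence $\pi=(\pi_t)$, let $H_t(\pi)$ solve the variance recursion with the observed data and coefficients $\pi_t$. Put $\Gamma_{t,i}(\pi)=\partial\log H_t(\pi)/\partial\pi_{t-i}$. The next two lemmas are proved in Section A.1.

**Lemma 4.2.** *There are $k_0$, $\varepsilon_0>0$ and $\alpha\in(0,1)$ with the following property. Suppose that the true coefficients lie in $K$ and oscillate by at most $\varepsilon_0$ over any $k_0$ consecutive times. Then $\mathbb E|X_t|^{2\alpha}+\mathbb E\sigma_t^{2\alpha}\le C$. Moreover $\bar\Gamma_{t,i}=\sup_\pi|\Gamma_{t,i}(\pi)|$ satisfies $\bar\Gamma_{t,i}\le C$ and $\mathbb E\bar\Gamma_{t,i}\le C\rho^i$.*

In particular, every $L^k$ norm of $\bar\Gamma_{t,i}$ decays geometrically in $i$. In the rest of this subsection and in the next we fix a block and write $\theta=\theta_l$, $\omega=\omega_l$ and $\delta=|\vartheta-\theta|$.

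**Lemma 4.3.** *There is a stationary sequence of functions $h_t^\circ(\vartheta)$, depending only on $Z_{t-1},\dots,Z_{t-2m}$, such that with $g_t^\circ=\nabla\log h_t^\circ$:*

(i) *$|g_t^\circ|\le Cm$ and $|\nabla g_t^\circ|\le Cm^2$ on $\Theta$.*

(ii) *Outside a negligible event, for all $\vartheta$ and all $t$ after the first $2m$ times of a segment,*
$$|\log h_t(\vartheta)-\log h_t^\circ(\vartheta)|+|g_t(\vartheta)-g_t^\circ(\vartheta)|+|\log\sigma_t^2-\log h_t^\circ(\theta)|\le Cm^2\omega .$$

(iii) *$J^\circ:=\mathbb Eg_t^\circ(\theta)g_t^\circ(\theta)^\top=J(\theta)+o(1)$, and $\mathbb E\min\{1,\log^2(h_t^\circ(\theta)/h_t^\circ(\vartheta))\}\ge c\delta^2-1/B$.*

Taylor's formula now gives, outside a negligible event,

$$y_t:=\log\sigma_t^2-\log h_t(\vartheta)=g_t(\vartheta)^\top(\theta-\vartheta)+O\{m^2(\delta^2+\omega)\}.\tag{5}$$

The same holds with $g_t^\circ(\theta)$ in place of $g_t(\vartheta)$.

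Suppose that at least $B/(2n^2)$ terms are averaged. Split $\langle g_t^\circ(\theta)g_t^\circ(\theta)^\top\rangle$ into $2m$ sums of independent terms and apply Hoeffding's inequality. Outside a negligible event we obtain

$$\hat J(\vartheta)=J^\circ+O\{n^6\delta+n^C(\omega+B^{-1/2})\}\qquad\text{for all }\vartheta.\tag{6}$$

### 4.2. Reduction to a signal in independent noise

Let $D\phi(z)=z\phi'(z)/2$, the derivative with respect to $\log z^2$.

**Lemma 4.4.** *Suppose that $|D^j\phi(e^{v/2}z)|\le C\{1+\phi_R(z)\}$ for $j=0,1,2$ and $|v|\le1$, and that at least $B/(2n^2)$ terms are averaged. Put $\mu=\mathbb E\phi(Z_0)$ and $\kappa=\mathbb ED\phi(Z_0)$. Outside a negligible event, whenever $\delta\le n^{-7}$,*

$$U(\phi,\vartheta)=\mu P\vartheta+\kappa(\theta-\vartheta)+\hat J(\vartheta)^{-1}\{\mathcal M_1(\vartheta)+\mathcal M_2(\vartheta)(\theta-\vartheta)\}+O\{n^6(\delta^2+\omega)\langle1+\phi_R(Z_t)\rangle\},\tag{7}$$

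*where $\mathcal M_1=\langle g_t^\circ\{\phi(Z_t)-\mu\}\rangle$ and $\mathcal M_2=\langle g_t^\circ g_t^{\circ\top}\{D\phi(Z_t)-\kappa\}\rangle$.*

**Proof.** By (6), $\hat J^{-1}$ is bounded. We have $X_t/\sqrt{h_t}=e^{y_t/2}Z_t$ with $|y_t|\le Cm^2\omega+Cm\delta\le1$. Hence

$$\phi(X_t/\sqrt{h_t})=\phi(Z_t)+D\phi(Z_t)y_t+O[y_t^2\{1+\phi_R(Z_t)\}].$$

Insert (5), multiply by $g_t$ and average. Since $h_t$ is linear in $(a_0,\dots,a_p)$, we have $g_t^\top P\vartheta=1$, and so $\hat J^{-1}\langle g_t\rangle=P\vartheta$. This gives the first two terms of (7). In the two centred averages, replace $g_t$ by $g_t^\circ$ using Lemma 4.3(ii). □

The lemma applies to $\phi=\phi_R$, for which

$$|\mu-1|+|\kappa-1|\le3\,\mathbb EZ_0^4/R.\tag{8}$$

If $\vartheta$ is determined before the segment, $\mathcal M_1$ and $\mathcal M_2$ are averages of martingale differences. The following result is proved in Section A.2.

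**Proposition 4.1.** *Outside a negligible event, $|\vartheta_l-\theta_l|\le n^C(B^{-1/2}+\omega_l)$.*

The next proposition shows that $W_l$ contains an almost efficient observation of $\theta_l$. The algorithm does not need to know how to extract it.

**Proposition 4.2.** *There is a linear function $Y_l^*$ of $W_l$, with bounded non-random coefficients that are constant within an epoch, such that*

$$Y_l=\theta_l+\xi_l+r_l,\qquad Y_l^*=\theta_l+\xi_l^*+r_l^*.$$

*Here $\xi_l$ and $\xi_l^*$ are centred functions of the innovations in block $l$, and*

$$\mathbb E|\xi_l|^2\le\frac CB,\qquad \operatorname{Cov}\xi_l^*\preceq\frac{1+\varepsilon}{\mathcal IB}J(\theta_l)^{-1},\qquad \mathbb E|r_l|^2+\mathbb E|r_l^*|^2\le n^C\omega_l^2 .$$

**Proof.** Let $\phi$ be as in Lemma 4.4, with $\sup|\phi|\le CB$. On the segment of Step 2 put $\xi(\phi)=(J^\circ)^{-1}\mathcal M_1(\theta)$. This is a centred function of the innovations in the block. Its covariance is $\{1+o(1)\}\operatorname{Var}\phi(Z_0)\,J(\theta)^{-1}/B$.

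Let $\delta_*=n^C(B^{-1/2}+\omega)$ be the bound in Proposition 4.1. The event $\{|\vartheta_l-\theta|\le\delta_*\}$ is determined before the segment. On it, orthogonality of martingale differences bounds the $L^2$ norms of $\mathcal M_1(\vartheta_l)$ and $\mathcal M_2(\vartheta_l)$ by $n^CB^{-1/2}$. It also bounds that of $\mathcal M_1(\vartheta_l)-\mathcal M_1(\theta)$ by $n^C\delta_*B^{-1/2}$.

We have $\delta_*^2+\delta_*B^{-1/2}\le n^C\omega$, and the average $\langle1+Z_t^2\rangle$ is bounded in $L^2$. Negligible events do not matter, because $|U|\le CB\sqrt n$. Hence (6) and (7) give

$$U(\phi,\vartheta_l)=\mu P\vartheta_l+\kappa(\theta-\vartheta_l)+\xi(\phi)+O_{L^2}(n^C\omega).\tag{9}$$

With $\phi=\phi_B$, (8) and (9) prove the claim for $Y_l$.

Let $\dot\ell=-(1+zf'/f)/2$, so that $\mathbb E\dot\ell(Z_0)^2=\mathcal I$. For $\psi\in C_c^\infty(\mathbb R\setminus\{0\})$, integration by parts gives $\mathbb ED\psi(Z_0)=\mathbb E\psi(Z_0)\dot\ell(Z_0)$. Choosing $\psi$ close to $\dot\ell$ in $L^2(f)$, we obtain

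$$\operatorname{Var}\psi(Z_0)\big/\{\mathbb ED\psi(Z_0)\}^2\le(1+\varepsilon/2)/\mathcal I.$$

Let $\psi^{(n)}=\sum_{k,\pm}\psi(\pm e^{k/(2n)})\psi_{k,\pm}$ be the spline quasi-interpolant of $\psi$. Then $\psi^{(n)}\to\psi$ and $D\psi^{(n)}\to D\psi$ uniformly, and $D^2\psi^{(n)}$ stays bounded. With $\mu,\kappa$ belonging to $\psi^{(n)}$, put

$$Y_l^*=\vartheta_l+\kappa^{-1}\{U(\psi^{(n)},\vartheta_l)-\mu P\vartheta_l\}.$$

This is linear in $W_l$, and (9) proves the claim. □

### 4.3. The causal filter and the learning of weights

Put $A_\beta=4\beta^2/\{\pi(2\beta+1)\}$.

**Lemma 4.5.** *There is a real monic polynomial $Q$, of some degree $k^*$, with a zero of order $\bar\beta$ at the origin and all other zeros in the open left half-plane, such that $S(s)=Q(s)/(s+1)^{k^*}$ satisfies*

$$|S(ix)|^2\le(1+\varepsilon)|x|^{2\beta},\qquad \frac1{2\pi}\int|1-S(ix)|^2dx\le A_\beta+\varepsilon .$$

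**Proof.** Let $Q(s)=\prod(s+z_j)$ be any real monic polynomial of degree $k^*$ with $\operatorname{Re}z_j\ge0$. Then

$$\frac1{2\pi}\int2\operatorname{Re}\{1-S(ix)\}dx=k^*-\sum z_j=-\frac1{2\pi}\int\log|S(ix)|^2dx .$$

The first identity is Fourier inversion at the jump of the kernel of $1-S$. The second follows from $(2\pi)^{-1}\int\log\{(x^2+a^2)/(x^2+1)\}dx=a-1$ for $a\ge0$. With $\Phi(y)=y-1-\log y$, we conclude that $\int|1-S|^2=\int\Phi(|S|^2)$.

Now $(2\pi)^{-1}\int\Phi(\min\{1,|x|^{2\beta}\})dx=A_\beta$. By dominated convergence, for small $\eta$ this integral changes by less than $\varepsilon/2$ if the minimum is replaced by

$$p_\eta(x)=\min\{1,|x|^{2\beta},\eta^{2\beta-2\bar\beta}x^{2\bar\beta}\}.$$

Put $y=x^2/(1+x^2)$. The function $p_\eta/y^{\bar\beta}$ is positive and has the form $1+(1-y)G(y)$, with $G$ continuous on $[0,1]$. Approximate $G$ uniformly by a polynomial. This gives a rational function of $x^2$ equal to $p_\eta(x)\{1+O(\eta')/(1+x^2)\}$, with $\eta'$ arbitrarily small. Spectral factorization writes it as $|S(ix)|^2$ with $S$ of the required form, and both inequalities follow. □

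The next inequality is due to [1, 21]. We need it with the individual responses on the right-hand side.

**Lemma 4.6.** *For real $y_l$ put $\hat y_l=\sum_{i<l}y_ix_i^\top G_l^{-1}x_l$ and $\varrho_l=x_l^\top G_l^{-1}x_l$. For every vector $w$,*

$$\sum_l(y_l-\hat y_l)^2\le\sum_l(y_l-w^\top x_l)^2+\frac{|w|^2}B+\sum_ly_l^2\varrho_l .$$

*Moreover $0\le\varrho_l\le1$ and $\sum_l\varrho_l\le n^C$.*

**Proof.** Let $v_l=\sum_{i\le l}y_ix_i$. Since $G_{l-1}^{-1}-G_l^{-1}\succeq G_l^{-1}x_lx_l^\top G_l^{-1}$,

$$v_l^\top G_l^{-1}v_l-v_{l-1}^\top G_{l-1}^{-1}v_{l-1}\le y_l^2-(y_l-\hat y_l)^2+y_l^2\varrho_l .$$

Sum over $l$. The minimum over $w$ of the penalized sum of squares is $\sum y_l^2-v^\top G^{-1}v$, where $v$ and $G$ are the final values. This proves the inequality. Finally, $\varrho_l\le\log(\det G_l/\det G_{l-1})$, and both the dimension and the norm of $x_l$ are at most $n^C$. □

### 4.4. Proof of Theorem 2.1

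Fix $\gamma$ and define $\nu$ by

$$\nu^{2\beta+1}=\frac{\pi(2\beta+1)L^2N}{2\beta V_\gamma(\theta)},\qquad\text{so that}\qquad N\mathcal R^*_{\gamma,N}=NL^2\nu^{-2\beta}+A_\beta V_\gamma\nu=\frac{2\beta}\pi V_\gamma\nu.\tag{10}$$

Because $\beta>1/2$, both $N^{1-\beta_1}/\nu$ and $\nu^2/N$ tend to zero like a power of $N$.

By Lemma 4.2,

$$|\log\hat h_t-\log\sigma_t^2|\le\sum_{i<t}\bar\Gamma_{t,i}\,\big|\hat\theta_{t-i}-\theta((t-i)/N)\big|,\tag{11}$$

so both losses have bounded moments. The epochs with $4^n\le\sqrt\nu$ thus contribute $O(\sqrt\nu)$ to the cumulative risk, and we discard them. In the others $n\asymp\log N$ and $B\ge N^c$, so negligible events may be ignored. By (4), the sum of $n^C(1+B\sum_l\omega_l^2)$ over all remaining runs is $o(\nu)$.

*Localization.* Let $\tilde F$ have Fourier transform $|\xi|^\beta\hat F_1(\xi)$. Choose $M$ so that $J(\theta(u))$ changes by at most a factor $1+\varepsilon$, in the matrix order, over intervals of length $3/M$. By averaging over shifts, we find a grid of mesh $1/M$ such that at most a fraction $\varepsilon$ of $\|\tilde F\|_2^2$ lies within distance $\varepsilon/(2M)$ of the grid points.

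Let $I_j$ be the cells that meet $[0,1]$, and let $J_j$ be a value of $J(\theta(\cdot))$ on $I_j$. Assign each run to the cell in which it starts. Runs have rescaled length $O(1/\log N)$, so a run lies in the $\varepsilon/(4M)$-neighbourhood $I_j^+$ of its cell.

For each pair $(\tau,v)$ of an orthonormal eigensystem of $J_j$, put $\nu'=\nu\tau^{\gamma/(2\beta)}$. Let $\mathsf S$ be the Fourier multiplier $S(i\xi/\nu')$. We claim that

$$\sum_j\sum_{(\tau,v)}\tau^\gamma\int_{I_j^+}|\mathsf S\,v^\top F|^2\le\{1+O(\varepsilon)\}L^2\nu^{-2\beta}.\tag{12}$$

The function $T(x)=S(ix)/|x|^\beta$ is uniformly continuous, with $T(0)=0$ and $|T|^2\le1+\varepsilon$. By dominated convergence $F_0$ contributes $o(\nu^{-2\beta})$. For $F_1$ we have $\tau^{\gamma/2}\mathsf Sv^\top F_1=\nu^{-\beta}\mathsf Tv^\top\tilde F$, where $\mathsf T$ is the multiplier $T(\xi/\nu')$.

Let $0\le\chi_j\le1$ be translates of a smooth function, equal to one on $I_j^+$ and zero outside the $\varepsilon/(2M)$-neighbourhood of $I_j$. The commutator of $\chi_j$ and $\mathsf T$ has norm at most

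$$\int|\hat\chi_j(\zeta)|\sup_x|T(x+\zeta/\nu')-T(x)|\,d\zeta=o(1).$$

Hence the sum of the $\|\chi_j\mathsf Tv^\top\tilde F\|_2^2$ is at most $(1+\varepsilon)\sum_j\|\chi_j\tilde F\|_2^2+o(1)\le(1+\varepsilon)^2\|\tilde F\|_2^2+o(1)$. This proves (12).

*A comparison filter.* Fix a run and a pair $(\tau,v)$ of its cell, and put $\lambda=\nu'\Delta$. Then $N^{-1}\le\lambda\le N^{-c}$. The grid of Step 3 therefore contains $k^*$ step sizes $\lambda p_i$ with $|p_i-1|\le C/n$ and $|p_i-p_{i'}|\ge c/n$. Partial fractions give

$$S_n(s):=\frac{Q(s)}{\prod_i(s+p_i)}=1-\sum_iw_i\frac{p_i}{s+p_i},\qquad |w_i|\le n^C .$$

For $s=(z-1)/\lambda$, with $z$ the forward shift, $p_i/(s+p_i)$ is the transfer function of the smoother with step size $\lambda p_i$. Let $(k_j)_{j\ge1}$ be the kernel of $1-S_n$.

Put $s(x)=(e^{i\lambda x}-1)/\lambda$. On this circle $|s+p_i|\ge c(1+|s|)$, so $|1-S_n(s)|\le C/(1+|s|)$. For $|x|\le\lambda^{-1/3}$ we have $|s(x)-ix|\le\lambda^{2/3}|x|$. Comparing the linear factors of $S_n$ and $S$, we obtain

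$$|S_n(s(x))-S(ix)|\le Cn^{-1}|S(ix)|+C\,\mathbf 1\{|x|>\lambda^{-1/3}\}\le Cn^{-1}|x|^\beta.\tag{13}$$

Let $\mathsf S_n$ be the multiplier $S_n(s(\xi/\nu'))$, so that $\mathsf S_nF=F-\sum_jk_jF(\cdot-j\Delta)$. By (13), $\|(\mathsf S_n-\mathsf S)F\|_2\le C\nu^{-\beta}/n$. There are only $O(\log N)$ different filters, so these errors have total square $o(\nu^{-2\beta})$.

Since $|s(x)|\ge2|x|/\pi$ for $|x|\le\pi/\lambda$, dominated convergence also gives

$$\sum_jk_j^2=\frac\lambda{2\pi}\int_{|x|\le\pi/\lambda}|1-S_n(s(x))|^2dx\le\lambda(A_\beta+2\varepsilon).\tag{14}$$

Choose points $u_l=u_0+l\Delta$, $l\in\mathbb Z$, with $u_0$ in the first block of the run. By averaging over $u_0$ we can arrange that $\Delta\sum_l|\mathsf S_nv^\top F(u_l)|^2$, summed over the run, is at most the integral of $|\mathsf S_nv^\top F|^2$ over the run. Define

$$\theta_l^*=\sum_{j=1}^lk_j\,v^\top Y_{l-j}^*+\sum_{j>l}k_j\,v^\top F(u_{l-j}).$$

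The first sum is linear in the $E_{l,k}$. The second equals $\sum_iw_ie_i(1-\lambda p_i)^l$, where the constants $e_i$ are bounded by the growth estimate in Lemma 4.1. Consequently

$$\theta_l^*-v^\top\vartheta_{l-1}=w^\top x_l\quad\text{for a non-random }w\text{ with }|w|\le n^C.\tag{15}$$

By Proposition 4.2,

$$\theta_l^*-v^\top\theta_l=-\mathsf S_nv^\top F(u_l)+\sum_{j=1}^lk_j\,v^\top\xi^*_{l-j}+r_l'.$$

The transfer function is bounded, so $\sum_l\mathbb E(r_l')^2\le n^C\sum_l\omega_l^2$. The first term is deterministic, and the second is a sum of independent centred variables. By (14), $B\tau^\gamma$ times the sum of the variances over the run is at most

$$\{1+O(\varepsilon)\}\,A_\beta\nu\,\mathcal I^{-1}\sum_l\Delta\,\tau^{\gamma(1+1/(2\beta))-1}.$$

Summed over runs and eigenpairs, this is at most $\{1+O(\varepsilon)\}A_\beta V_\gamma\nu$. Together with (10) and (12) we obtain

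$$B\text{-weighted total: }\ \sum_{\text{runs}}\sum_{(\tau,v)}B\tau^\gamma\sum_l\mathbb E(\theta_l^*-v^\top\theta_l)^2\le\{1+O(\varepsilon)\}N\mathcal R^*_{\gamma,N}.\tag{16}$$

*The learned filter.* Apply Lemma 4.6 with $y_l=v^\top(Y_l-\vartheta_{l-1})$ and $w$ from (15). By (3), $\hat y_l=v^\top(\tilde\theta_l-\vartheta_{l-1})$. The variables $\tilde\theta_l$, $\theta_l^*$ and $\varrho_l$ are independent of $\xi_l$. Propositions 4.1 and 4.2 therefore give

$$\mathcal E:=\frac{|w|^2}B+\mathbb E\sum_ly_l^2\varrho_l\le n^C\Big(B^{-1}+\sum_l(\omega_l^2+\omega_{l-1}^2)\Big).$$

Let $\mathsf a$, $\mathsf a^*$ and $\mathsf r$ be the norms, in $(\mathbb E\sum_l|\cdot|^2)^{1/2}$, of $v^\top(\tilde\theta_l-\theta_l)$, $\theta_l^*-v^\top\theta_l$ and $r_l$. Expand the squares in Lemma 4.6 and take expectations. The cross terms with $\xi_l$ vanish, leaving

$$\mathsf a^2\le\mathsf a^{*2}+2\mathsf r(\mathsf a+\mathsf a^*)+\mathcal E,\qquad\text{hence}\qquad \mathsf a\le\mathsf a^*+2\mathsf r+\sqrt{\mathcal E}.$$

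Minkowski's inequality and (16) now yield

$$\sum_{\text{blocks}}B\,\mathbb E(\tilde\theta_l-\theta_l)^\top J(\theta_l)^\gamma(\tilde\theta_l-\theta_l)\le\{1+O(\varepsilon)\}N\mathcal R^*_{\gamma,N}.\tag{17}$$

Outside a negligible event, $|\vartheta_{l-1}-\theta_l|\le n^{-8}$. If $\tilde\theta_l$ is rejected, then $|\tilde\theta_l-\theta_l|\ge n^{-7}/2$, so replacing it by $\vartheta_{l-1}$ reduces the loss. Thus (17) also holds for the output $\hat\theta_l$ of block $l$, and $|\hat\theta_l-\theta_l|\le2n^{-7}$. Since $|\theta(t/N)-\theta_l|\le\omega_l$ in the block, the theorem follows for $\gamma=0$.

*Forecasting.* Take $\gamma=1$. At the first $2m$ times of a block, (11) bounds the error by $Cm(|\hat\theta_l-\theta_l|+|\hat\theta_{l-1}-\theta_{l-1}|+\omega_l)$, outside a negligible event. These times form a fraction $2m/B$ of the block, so they contribute $o(\nu)$ in total.

At the other times, $\hat h_t$ differs from $h_t(\hat\theta_l)$, started at the beginning of the block, only through initial values. By Lemma 4.2 the difference is $O(1/B)$ outside a negligible event. Then (5) gives

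$$\log\hat h_t-\log\sigma_t^2=g_t^\circ(\theta_l)^\top(\hat\theta_l-\theta_l)+O(n^{-3}|\hat\theta_l-\theta_l|+m^2\omega_l).$$

The vector $g_t^\circ(\theta_l)$ is independent of $\hat\theta_l$ and has second moment matrix $J(\theta_l)+o(1)$. The result follows from (17) on letting $\varepsilon\to0$. □

**Remark 4.1** *Hölder classes.* A curve in a Hölder ball of order $\beta>1/2$ has a compactly supported extension that satisfies (4) and $\int_{|\xi|>x}|\hat F|^2\le Cx^{-2\beta}$. Take $\nu=N^{1/(2\beta+1)}$. Then $\|\mathsf SF\|_2\le C\nu^{-\beta}$, and the first bound in (13) gives $\|(\mathsf S_n-\mathsf S)F\|_2\le C\nu^{-\beta}/n$. The same proof shows that both risks are $O(N^{-2\beta/(2\beta+1)})$. This answers, for time-averaged risk, the questions on step size and higher smoothness in [4].

## 5. A lower bound for all online procedures

We use the following form of the van Trees inequality (Gill and Levit [9]). Let $\zeta$ have a compactly supported $C^1$ prior density with information matrix $\mathcal J'$. Let the likelihood be absolutely continuous in each coordinate, with centred score and prior-averaged information $\mathcal J''$. Then every estimator of $e^\top\zeta$ has Bayes risk at least $e^\top(\mathcal J'+\mathcal J'')^{-1}e$.

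**Proposition 5.1.** *Let $\theta_0$ be as in Theorem 2.2, and let $\gamma\in\{0,1\}$. There are priors on curves $\theta=\theta_0+F_1$ such that, with $\nu\asymp N^{1/(2\beta+1)}$:*

(i) *$F_1$ vanishes near $0$ and $1$, $\|F_1\|_\infty\le C\nu/\sqrt N$ and $\mathbb E|F_1(u)|^4\le C\nu^2/N^2$;*

(ii) *$\mathbb P(|F_1|_\beta>L)\le e^{-c\nu}$;*

(iii) *all estimators $\check\theta_t$ based on the data up to time $t+\sqrt N$ satisfy*
$$\sum_t\mathbb E\{\check\theta_t-\theta(t/N)\}^\top J(\theta_0(t/N))^\gamma\{\check\theta_t-\theta(t/N)\}\ge\{1-O(\sqrt\varepsilon)\}N\mathcal R^*_{\gamma,N}(\theta_0).$$

**Proof.** *The prior.* Divide $[0,1]$ into $M$ equal cells $I_j$, on each of which $J(\theta_0(u))$ is within a factor $1+\varepsilon$ of a constant matrix $J_j$. Let $\ell=(1-\varepsilon)/M$. Choose smooth functions $\chi_j$, supported in the interior of $I_j$, with $\sum_{k\in\mathbb Z}\chi_j(u+k\ell)^2=1$.

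A *channel* is a cell together with a pair $(\tau,v)$ from an orthonormal eigensystem of $J_j$. For each channel put $\varsigma=1/(\mathcal I\tau)$ and $\nu'=\nu\tau^{\gamma/(2\beta)}$, where

$$\nu^{2\beta+1}=(1-\varepsilon)\frac{\pi(2\beta+1)L^2N}{2\beta\bar V},\qquad \bar V=\ell\sum_{\text{channels}}\varsigma\,\tau^{\gamma(1+1/(2\beta))}=\{1+O(\varepsilon)\}V_\gamma(\theta_0).$$

Let $e(u)=(e_k(u))_k$ list the functions $\sqrt{2/\ell}\,\chi_j(u)\cos\xi u$ and $\sqrt{2/\ell}\,\chi_j(u)\sin\xi u$, for $\xi\in(2\pi/\ell)\mathbb N$ with $\varepsilon\nu'\le\xi<\nu'$. They are orthonormal, because their trigonometric factors have period $\ell$. Write $\xi_k$ for the frequency of $e_k$, and put

$$s_k=\frac\varsigma N\{(\nu'/\xi_k)^{2\beta}-1\}\le\frac CN,\qquad F_1=\sum_{\text{channels}}v\sum_k\zeta_ke_k .$$

The variables $\zeta_k/\sqrt{s_k}$ are independent, with a common compactly supported $C^1$ density that has mean zero, variance at most one and Fisher information at most $1+\varepsilon$. There are $O(\nu)$ of them, and (i) follows. In particular, $\theta$ takes values in $K$ and Lemma 4.2 applies.

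Since $|e_k|_\beta^2=\{1+o(1)\}\xi_k^{2\beta}$,

$$\mathbb E|F_1|_\beta^2\le\{1+o(1)\}\sum_{\text{channels}}\frac{\varsigma\ell}{\pi N}\int_0^{\nu'}(\nu'^{2\beta}-\xi^{2\beta})\,d\xi=\{1+o(1)\}(1-\varepsilon)L^2 .$$

Leibniz's rule, Parseval's identity and interpolation give $|F_1|_\beta\le C\nu^\beta|\zeta|$. Thus $|F_1|_\beta$ is a convex function of the standardized variables, with Lipschitz constant $C\nu^\beta/\sqrt N\asymp\nu^{-1/2}$. Such a function of independent bounded variables has a sub-Gaussian upper tail on the scale of its Lipschitz constant ([3], Theorem 6.10). This proves (ii).

*The information.* For fixed data, $\sigma_t^2$ is a positive polynomial in $\zeta$, so the likelihood is absolutely continuous in each coordinate. The score is $\sum_t\dot\ell(Z_t)\nabla_\zeta\log\sigma_t^2$, a sum of martingale differences.

For a coefficient vector $w$, let $F_w$ be the function obtained by putting $\zeta=w$. Then $\|F_w'\|_\infty\le C\nu^{3/2}|w|$. With $\Gamma_{t,i}$ evaluated at the true coefficients and $\Gamma_t=\sum_i\Gamma_{t,i}$, Lemma 4.2 gives

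$$w^\top\nabla_\zeta\log\sigma_t^2=\sum_i\Gamma_{t,i}^\top F_w\Big(\frac{t-i}N\Big)=\Gamma_t^\top F_w\Big(\frac tN\Big)+O_{L^2}\Big(\frac{\nu^{3/2}|w|}N\Big).$$

The remainder is $o(|w|)$.

For fixed $i$, $\Gamma_{t,i}$ is a continuous function of finitely many coefficients, squared observations and variances. By (20) below, it is asymptotically equal in probability to its stationary counterpart at $\theta_0(t/N)$, uniformly for $t/N$ in the supports of the $\chi_j$. The stationary counterparts sum to $\nabla_\vartheta\log h_t$. The geometric moment bounds of Lemma 4.2 then yield $\mathbb E\Gamma_t\Gamma_t^\top=J(\theta_0(t/N))+o(1)$.

As $1/s_k\ge cN$, errors of size $o(N)|w|^2$ can be absorbed in the prior information. The total information up to time $t$ is therefore at most $1+O(\varepsilon)$ times a block diagonal matrix. Its block for a given channel is

$$\mathcal J_t=\operatorname{diag}(1/s_k)+\varsigma^{-1}\sum_{t'\le t}e(t'/N)e(t'/N)^\top .$$

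*Summation over time.* We have $|e(u)|^2\le C\nu$ and $\mathcal J_t\succeq cN\,\mathrm{Id}$, so $\mathcal J_{t+\sqrt N}\preceq\{1+o(1)\}\mathcal J_t$. For $t/N\in I_j$, the van Trees inequality gives

$$\mathbb E[v^\top\{\check\theta_t-\theta(t/N)\}]^2\ge\{1-O(\varepsilon)\}\,e(t/N)^\top\mathcal J_t^{-1}e(t/N)=\{1-O(\varepsilon)\}\,\varsigma\Big(1-\frac{\det\mathcal J_{t-1}}{\det\mathcal J_t}\Big).$$

The last bracket is $O(\nu/N)$, so its sum over $t$ is $\{1+o(1)\}\log(\det\mathcal J_N/\det\mathcal J_0)$.

The entries of $N^{-1}\sum_te(t/N)e(t/N)^\top-\mathrm{Id}$ are $O(\nu/N)$, so this matrix has norm $O(\nu^2/N)=o(1)$. Hence

$$\log\frac{\det\mathcal J_N}{\det\mathcal J_0}=\sum_k\log\Big(1+\frac{Ns_k}\varsigma\Big)+o(\nu)=\frac{2\beta\ell\nu'}\pi\int_\varepsilon^1\log\frac1x\,dx+o(\nu).$$

Multiplying by $\tau^\gamma\varsigma$ and summing over the channels gives $\{1-O(\sqrt\varepsilon)\}(2\beta/\pi)\bar V\nu$. Comparison with (10) proves (iii). □

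**Proof of Theorem 2.2.** Let $\gamma=0$. We may assume that $\hat\theta_t\in\Theta$, so the loss is bounded. By (i) and (ii), the prior gives mass at least $1-e^{-c\nu}$ to the class in the theorem. The result follows from (iii).

Let $\gamma=1$. We convert a forecast into a slightly delayed estimator. Put $n=\lfloor\log_4N\rfloor$, and divide the sample into blocks of length $B=2^n$, each regarded as one segment. Let $\vartheta$ be the value of $\theta_0$ at the first time of block $l$, and define

$$\check\theta_l=\vartheta+\hat J(\vartheta)^{-1}\big\langle g_t(\vartheta)\{\log\hat h_t-\log h_t(\vartheta)\}\big\rangle .$$

If $\hat J$ is singular, put $\check\theta_l=\vartheta$. Project the result onto $\Theta$ in the norm given by $J(\vartheta)$, and use it throughout the block. On an incomplete last block use $\theta_0(t/N)$, which has no error there.

When $|F_1|_\beta\le L$, the bounds (4), (5) and (6) apply. Least squares projection does not increase the empirical norm. So, outside a negligible event,

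$$|J(\vartheta)^{1/2}(\check\theta_l-\theta_l)|\le\{1+o(1)\}\big\langle(\log\hat h_t-\log\sigma_t^2)^2\big\rangle^{1/2}+Cm^2(|\theta_l-\vartheta|^2+\omega_l).$$

By (i) and (4), the last term contributes at most $n^C(\nu^2/N+N^{1-\beta_1})=o(\nu)$ to the cumulative Bayes risk. The loss of $\check\theta$ is bounded, so the exceptional events contribute $o(1)$. The estimator looks ahead by at most $B\le\sqrt N$ observations, so (iii) applies. Letting $\varepsilon\to0$ completes the proof. □

## Appendix

### A.1. Finite-memory approximation

Let $\mathcal X_t=(X_t^2,\dots,X_{t-p+1}^2,\sigma_t^2,\dots,\sigma_{t-q+1}^2)^\top$. Model (1) has the usual vector form

$$\mathcal X_t=A_t\mathcal X_{t-1}+\underline b_t.\tag{18}$$

The first row of $A_t$ is $Z_t^2(a_1,\dots,a_p,b_1,\dots,b_q)$. If $q\ge1$, row $p+1$ is the same without the factor $Z_t^2$. The other rows shift coordinates. The corresponding entries of $\underline b_t$ are $a_0Z_t^2$, $a_0$ and zero. All coefficients are evaluated at $t/N$. We use the $\ell^1$ operator norm, which is monotone on non-negative matrices.

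**Proof of Lemma 4.2.** For constant $\theta\in K$, a negative Lyapunov exponent gives $\mathbb E\log\|A_k\cdots A_1\|<0$ for some $k$. Hence $\mathbb E\|A_k\cdots A_1\|^\alpha<1$ for small $\alpha$. This inequality persists if $\alpha$ is decreased or $k$ is replaced by a multiple.

The coordinates are bounded below on $\Theta$. Moving each parameter by at most $\varepsilon_0$ therefore multiplies the entries of the product by at most $(1+C\varepsilon_0)^k$. A finite covering of $K$ gives common values $k_0,\alpha,\varepsilon_0$ for which

$$\mathbb E\|A_t\cdots A_{t-i+1}\|^\alpha\le C\rho^i.\tag{19}$$

Iterating (18) proves the moment bound.

Next, $\partial H_t/\partial\pi_{t-i}=w_{t,i}\,\underline x_{t-i}$, where $w_{t,i}=\partial H_t/\partial H_{t-i}\le C\rho^i$ and $\underline x_t=(1,X_{t-1}^2,\dots,X_{t-p}^2,H_{t-1},\dots,H_{t-q})^\top$. Positivity of the coefficients gives $|\underline x_t|\le CH_t$ and $w_{t,i}H_{t-i}\le H_t$. Also $c\le H_t\le C\Xi_t$, where $\Xi_t=1+\sum_{k\ge1}\rho^kX_{t-k}^2$.

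Therefore $\bar\Gamma_{t,i}\le C\min(1,\rho^i\Xi_{t-i})$. The claim follows from $\min(1,x)\le x^\alpha$ and $\mathbb E\Xi_t^\alpha\le C$. □

**Proof of Lemma 4.3.** Let $\mathcal X_t^{[m]}(\theta)$ be the result of $m$ iterations of (18), started from zero with constant parameter $\theta$. Its entries are polynomials in $\theta$ of degree at most $m$, with non-negative coefficients. If the true parameters at the last $m$ times are within $\omega$ of $\theta$, then by (19), entrywise,

$$\mathcal X_t=e^{O(m\omega)}\mathcal X_t^{[m]}(\theta)+\mathcal X_t',\qquad \mathbb E|\mathcal X_t'|^\alpha\le C\rho^m.\tag{20}$$

This holds for every $m$, and it holds for the stationary process with $\omega=0$.

Let $h_t^\circ(\vartheta)=c_0(\vartheta)+\sum_{i=1}^mc_i(\vartheta)\{\mathcal X_{t-i}^{[m]}(\theta)\}_1$. For $i\ge1$, $c_i$ is a polynomial of degree at most $i$ with non-negative coefficients. Thus $|\nabla^kc_i|\le Ci^kc_i$ for $k=1,2$. Also $c_i\le C\rho^i$ on $\Theta$, and $c_0$ is smooth and bounded below. This proves (i).

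For (ii), take $m=n^2$. By Markov's inequality, the remainders in (20) and the sums $\sum_{i>m}i\rho^iX_{t-i}^2$ are at most $e^{-cn^2}$ throughout the block, outside a negligible event. The same is true for the stationary process. Compare $h_t$ and its gradient with $h_t^\circ$ term by term. For $\sigma_t^2$, use (20) and the fact that the stationary conditional variance equals $h_t(\theta;\theta)$. This proves (ii).

In the stationary model, uniformly in $\vartheta\in\Theta$,

$$|\nabla\log h_t|+|\nabla^2\log h_t|^{1/2}\le C\Big(1+\sum_ii^2\min\{1,\rho^iX_{t-i}(\theta)^2\}\Big).$$

The right-hand side has moments of every order, bounded over $\theta\in K$, and the same bound holds for $h_t^\circ$. By (20), $h_t(\vartheta;\theta)$ and its gradient are continuous in probability in $(\vartheta,\theta)$. Hence $J$ is continuous and $J^\circ=J(\theta)+o(1)$.

Finally, let $y=\log\{h_0(\theta;\theta)/h_0(\vartheta;\theta)\}$. For small $\delta$, Taylor's formula and the moment bounds give

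$$\mathbb E\min(1,y^2)\ge\mathbb Ey^2-\mathbb Ey^4\ge c\delta^2 .$$

For $\delta$ bounded away from zero, $\mathbb E\min(1,y^2)$ is bounded below by identifiability, continuity and compactness. Passing to $h_t^\circ$ changes this expectation by at most $e^{-cn^2}$, which proves (iii). □

### A.2. The pilot estimator

On the first segment of a block, average over $n^{80}$ times and put $R=n^{20}$. Let $\vartheta^{(0)}$ minimize

$$\big\langle\log h_t(\vartheta)+R\log\{1+X_t^2/(Rh_t(\vartheta))\}\big\rangle$$

over an $n^{-20}$-net of $\Theta$ with $O(n^{20d})$ points. On the next $n$ segments compute, in turn,

$$\vartheta^{(i+1)}=\Pi_\Theta\{\vartheta^{(i)}-P\vartheta^{(i)}+U(\phi_{\sqrt B},\vartheta^{(i)})\},$$

where $\Pi_\Theta$ is the Euclidean projection. The pilot is $\vartheta_l=\vartheta^{(n)}$.

**Proof of Proposition 4.1.** All statements hold outside negligible events. Up to a term free of $\vartheta$, the criterion is $\langle\Lambda(y_t,Z_t)\rangle$, with $y_t$ from (5) and

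$$\Lambda(y,z)=\int_0^y\{\phi_R(e^{v/2}z)-1\}\,dv .$$

This function is $R$-Lipschitz in $y$. By Lemma 4.3(ii), we may replace $y_t$ by $y_t^\circ=\log\{h_t^\circ(\theta)/h_t^\circ(\vartheta)\}$ at a cost $o(n^{-16})$.

The resulting terms are $2m$-dependent and bounded by $CRm$. Hoeffding's inequality and a union bound show that their average is within $Cn^{-16}$ of its mean at every point of the net.

The function $v\mapsto\mathbb E\phi_R(e^{v/2}Z_0)$ is increasing and equals $e^v+O(1/R)$ for $v\le1$. Consequently

$$\mathbb E\Lambda(y,Z_0)\ge c\min(1,y^2)-C|y|/R,$$

and $\mathbb E\Lambda(y,Z_0)\le Cy^2+C/R$ for $|y|\le1$. Since $y_t^\circ$ is independent of $Z_t$ and $|y_t^\circ|\le Cm\delta$, Lemma 4.3(iii) bounds the mean criterion below by $c\delta^2-Cn^{-18}$. At the net point nearest to $\theta$ the mean is at most $Cn^{-18}$. Hence $|\vartheta^{(0)}-\theta|\le Cn^{-8}\le n^{-7}$.

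Now apply Lemma 4.4 with $\phi=\phi_{\sqrt B}$ and $\vartheta=\vartheta^{(i)}$. The martingale differences in $\mathcal M_1$ and $\mathcal M_2$ are bounded by $Cm^2\sqrt B$ and have conditional variances at most $Cm^4$. Freedman's inequality [8] gives $|\mathcal M_1|+|\mathcal M_2|\le n^CB^{-1/2}$, and likewise $\langle\phi_{\sqrt B}(Z_t)\rangle\le2$.

Put $\delta_i=|\vartheta^{(i)}-\theta|$. As long as $\delta_i\le n^{-7}$, (7) and (8) give

$$\delta_{i+1}\le Cn^6\delta_i^2+n^C(B^{-1/2}+\omega)\le\tfrac12\delta_i+n^C(B^{-1/2}+\omega).$$

By (4), the condition $\delta_i\le n^{-7}$ persists. After $n$ steps, $\delta_n\le2^{-n}+2n^C(B^{-1/2}+\omega)$, which proves the proposition. □
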